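\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\Grid}{\mathbb{G}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mix}[2]{\langle #1,#2\rangle}

\title{Hereditary CSPs over Ordered Domains are\\ Fixed-parameter Tractable or W[1]-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study constraint satisfaction problems (CSPs) with few variables and large ordered domains. Kratsch, Masa\v{r}\'ik, Muzi, Pilipczuk, and Sorge [SODA 2021] solved \textsc{Optimal Discretization} by isolating a fixed-parameter tractable CSP of this type. They asked how far its constraints can be relaxed, and whether a dichotomy holds for a wide range of such problems.

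We prove a dichotomy for every class of relations that is closed under deleting values from the domains, with no restriction on arity. There are four explicit kinds of obstruction. If the class excludes large obstructions of one kind, then its CSP is fixed-parameter tractable when parameterized by the number of variables plus the total arity of the constraints. Otherwise it is W[1]-hard. For constraints of arity at most $r$ over domains of size $n$, the algorithms depend on $n$ only through a factor $n^{r+\eps}$. For bounded arity we also obtain a dichotomy for the number of variables alone.

The tractable side strictly contains the constraints of bounded twin-width, even among classes that extend the CSP of Kratsch et al. As a special case, we prove that the connector property implies tractability in every arity, which was left open by Jonsson, Lagerkvist, de~Vlas, and Wahlstr\"om [ICALP 2026].
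\end{abstract}

\section{Introduction}

Many parameterized algorithms end with the same task. After some branching, a few objects remain to be chosen, each from a long ordered list, and the choices must satisfy a few constraints. With arbitrary constraints this task is \textsc{Multicolored Clique}. Yet the constraints that arise in geometric separation~\cite{KMMPS}, guarding~\cite{AKLSZ}, and directed cut problems~\cite{Hatzel} are special enough to make it fixed-parameter tractable. In this work we determine which hereditary classes of constraints have this effect.

Formally, write $[n]=\{1,\dots,n\}$. A \emph{relation} of arity $r\ge1$ is a set $R\subseteq[n_1]\times\dots\times[n_r]$, given together with its \emph{sides} $[n_1],\dots,[n_r]$. To \emph{restrict} $R$ is to keep a nonempty subset of each side and renumber the kept values in increasing order. For $r=2$ this means passing to a submatrix. A \emph{language} is any class $\Gamma$ of relations, and it is \emph{hereditary} if it is closed under restriction.

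An instance $\inst$ of $\CSP(\Gamma)$ has $k$ variables and $m$ constraints. Each variable $v$ has a domain $[n_v]$. A constraint is a relation of $\Gamma$, listed tuple by tuple, applied to a sequence of variables whose domains are its sides. Variables may repeat in this sequence. We ask for an assignment that satisfies all constraints. We write $n$ for the largest domain size and $\|\inst\|$ for the total size of the domains and the lists. Unless stated otherwise, the parameter is
\[
\ell=k+\text{the sum of the arities of the constraints}.
\]
For binary CSPs with one constraint per pair of variables, this is equivalent to parameterizing by~$k$.

A \emph{split} of a relation is a partition of its coordinates into two sets $I$ and $J$. Given a split, $\mix ab$ is the tuple that agrees with $a$ on $I$ and with $b$ on $J$. The \emph{row order} on $[t]^2$ compares pairs $(i,j)$ first by $i$ and then by $j$. The \emph{column order} compares them first by $j$ and then by $i$.

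\begin{definition}\label{def:obs}
A relation $R$ may contain four kinds of \emph{obstructions of size $t$}.
\begin{description}
\item[Min.] Tuples $a^1,\dots,a^t\in R$ such that, for all $p\ne q$, the coordinatewise minimum of $a^p$ and $a^q$ is not in~$R$.
\item[Max.] The same with the coordinatewise maximum.
\item[Grid.] A split and tuples $a^{ij}\in R$ for $(i,j)\in[t]^2$. Each coordinate in $I$ is constant or strictly monotone along the row order. Each coordinate in $J$ is constant or strictly monotone along the column order. Moreover, $\mix{a^{ij}}{a^{i'j'}}\notin R$ whenever $i<i'$ and $j<j'$.
\item[Star.] A split and tuples $a^{ij}\in R$ for $(i,j)\in[t]^2$. Each coordinate in $I$ is constant or an injective function of $(i,j)$. Each coordinate in $J$ is constant or an injective function of $i$ alone. Moreover, $\mix{a^{ij}}{a^{i'j'}}\notin R$ whenever $i<i'$.
\end{description}
Here \emph{monotone} allows either direction, separately for each coordinate. A kind is \emph{bounded} in $\Gamma$ if for every $r$ there is a $t$ such that no $r$-ary relation of $\Gamma$ contains an obstruction of that kind and of size $t$.
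\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a hereditary language. If at least one of the four kinds of obstruction is bounded in $\Gamma$, then $\CSP(\Gamma)$ is fixed-parameter tractable. Otherwise it is W[1]-hard.
\end{theorem}

The dependence on the parameter is computable whenever $t$ can be computed from $r$, and in particular whenever $\Gamma$ has bounded arity. The algorithms need no knowledge of $\Gamma$.

\begin{theorem}\label{thm:algo}
There is an algorithm that, given a CSP instance $\inst$, a kind of obstruction, an integer $t\ge2$, and a rational $\eps\in(0,1]$, either solves $\inst$ or finds an obstruction of that kind and of size $t$ in one of the constraints. It runs in time $f(\ell,t,\eps)\cdot\|\inst\|^{2+\eps}$ for a computable function $f$. If all arities are at most $r$, it can also be implemented in time $f(\ell,t,\eps)\cdot n^{r+\eps}$.
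\end{theorem}

One may also allow any number of constraints on the $k$ variables. Let $\Gamma^\cap$ consist of all intersections of one or more relations of $\Gamma$ that have the same sides.

\begin{theorem}\label{thm:vars}
Let $\Gamma$ be a hereditary language of bounded arity. Parameterized by the number of variables alone, $\CSP(\Gamma)$ is fixed-parameter tractable if some kind of obstruction is bounded in $\Gamma^\cap$, and W[1]-hard otherwise.
\end{theorem}

\paragraph{Motivation and related work.}
Our results bear on three lines of research.

First, Kratsch et al.~\cite{KMMPS} introduced \textsc{Forest CSP}. Its constraints are downwards-closed binary relations and \emph{segment reversions}, which are permutations that cut the domain into segments and reverse each one. They proved it fixed-parameter tractable. Hatzel et al.~\cite{Hatzel} extended this to permutation constraints of bounded twin-width, using first-order model checking on ordered structures~\cite{tww1,tww4}. The conclusions of~\cite{KMMPS} ask whether the constraints can be relaxed further and call for an FPT/W[1]-hard dichotomy, noting that even the range of CSPs to consider is unclear. We propose hereditary languages as that range. The closure assumption is mild: the relations of an instance get restricted as soon as an algorithm filters a domain. For extensions of \textsc{Forest CSP}, and for unordered domains, one kind of obstruction decides the complexity.

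\begin{corollary}\label{cor:special}
Let $\Gamma$ be a hereditary language.
\begin{enumerate}[(a)]
\item If $\Gamma$ contains the relations of \textsc{Forest CSP}, then $\CSP(\Gamma)$ is fixed-parameter tractable when grid obstructions are bounded in $\Gamma$, and W[1]-hard otherwise.
\item If $\Gamma$ is closed under permuting the values of any one side, then $\CSP(\Gamma)$ is fixed-parameter tractable when star obstructions are bounded in $\Gamma$, and W[1]-hard otherwise.
\end{enumerate}
\end{corollary}

Bounded twin-width is the exact limit of tractable first-order model checking on hereditary classes of ordered graphs~\cite{tww4}. It is not the limit here. Binary relations of bounded twin-width have bounded grid obstructions, but so do, for example, the implications
\begin{equation}\label{eq:guard}
g(x)=h(y)\ \Longrightarrow\ (x,y)\in R_{g(x)},
\end{equation}
where $g$ and $h$ are arbitrary functions and the relations $R_i$ have bounded twin-width. The construction can be iterated any fixed number of times; see Section~\ref{sec:cons}.

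Second, the closest earlier classification is due to Jonsson, Lagerkvist, de~Vlas, and Wahlstr\"om~\cite{JLVW}. They fix a finite language $\Gamma_0$ over a finite ordered domain, allow constraints $R(\mu_1(x_1),\dots,\mu_r(x_r))$ with $R\in\Gamma_0$ and nondecreasing maps $\mu_i$, and parameterize by the number of variables. This problem, $\mathrm{udCSP}(\Gamma_0,\mathrm{Mo})$, is the CSP of one particular hereditary language. They prove that it is polynomial-time solvable if $\Gamma_0$ is preserved by minimum, maximum, or median. They also prove that it is W[1]-hard if $\Gamma_0$ is preserved by none of minimum, maximum, and a partial operation called the \emph{connector}. The connector case is solved there for binary $\Gamma_0$ through twin-width, and left open for higher arities. We complete their classification.

\begin{corollary}\label{cor:connector}
If a finite language $\Gamma_0$ is preserved by the connector, then $\mathrm{udCSP}(\Gamma_0,\mathrm{Mo})$ is fixed-parameter tractable.
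\end{corollary}

Third, Theorem~\ref{thm:main} is a parameterized counterpart of Bulatov's dichotomy for conservative CSPs over a fixed finite domain~\cite{Bulatov}, where all unary constraints are available. It complements Grohe's classification~\cite{Grohe}, which restricts how the constraints overlap and leaves the relations arbitrary. Boundedness of min or max obstructions relaxes the closure conditions of Jeavons and Cooper~\cite{JC}: only \emph{some} pair among any $t$ tuples needs to have its minimum, or maximum, in the relation.

\paragraph{Our approach.}
One divide-and-conquer algorithm handles min, max, and grid obstructions. Its main step takes a large, suitably arranged family of boxes in the search space. By solving a bounded number of instances with fewer variables, it finds a solution, finds an obstruction, or proves that one of the boxes contains no solution. When this step no longer applies, the Marcus--Tardos theorem~\cite{MT} shows that few boxes remain. No width measure or decomposition of the relations is computed.

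Several ingredients have predecessors. Guillemot and Marx~\cite{GM} used the Marcus--Tardos theorem to either find a grid or make algorithmic progress. Collecting partial solutions until a triangular pattern appears, and applying Ramsey's theorem to blame a single constraint, is in the spirit of the progressive algorithms of Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST}. Our ladders are their semi-ladders, taken in the complement and equipped with two orders. The algorithm for stars resembles the classical computation of representative sets~\cite{Monien}. For hardness, we use Ramsey's theorem to make relations canonical, as in~\cite{BP,tww4}, and we pass through reversals and permutations, as in~\cite{JLVW}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} is an informal overview, and the proofs do not depend on it. Section~\ref{sec:biorders} develops the combinatorial tools. Section~\ref{sec:algo} proves Theorem~\ref{thm:algo}. Section~\ref{sec:hard} gives the hardness reduction and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:vars}. The corollaries and examples are in Section~\ref{sec:cons}, and open questions are in Section~\ref{sec:concl}.

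\section{Overview}\label{sec:overview}

\paragraph{Why four obstructions suffice for hardness.}
Consider binary relations. A min obstruction gives a constraint that accepts the antidiagonal of $[n]^2$ and rejects everything on one side of it. A max obstruction rejects the other side. Together they define the reversal $y=n+1-x$. A grid obstruction gives a constraint that accepts the graph of a chosen permutation and rejects one of four quadrant patterns around it. With reversals we can reflect this constraint and define the permutation exactly. Permutations alone are harmless, because one value determines all the others. A star obstruction supplies the missing many-to-one behavior, after which we can define the map from an edge to its endpoint.

\paragraph{Discarding a box.}
Split the variables into sets $I$ and $J$. Suppose we have many boxes whose $I$-sides are disjoint and follow one order, and whose $J$-sides are disjoint and follow another. We visit the boxes one at a time and keep a list of assignments to $J$. In the current box we first try to extend each listed assignment to a solution, which is a problem on $I$ only. If this fails, then the $I$-part of any solution in the box conflicts with the whole list. We therefore look for a new assignment to $J$ that is compatible with such conflicting values. If there is none, the box can be discarded. If we always find one, the accumulated conflicts form an obstruction.

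\paragraph{The difficulty.}
The search for the new assignment must itself be free of obstructions. The requirement of being compatible with \emph{some} conflicting tuple does not guarantee this, since it involves negated constraints. We avoid it by replacing each box with a whole group of boxes. Inside a group, a second search finds one box for which boundedly many concrete tuples represent all patterns of conflict. We can then substitute these tuples into the constraints, and substitution creates no obstruction.

\paragraph{Recursion.}
We cut every domain into $N$ parts, and every part into $L$ smaller ones, for constants $L\gg N$. After discarding as many small boxes as possible, the survivors are covered by $\Oh(N)$ of the $N^k$ coarse cells and by $\Oh(N^k)$ thin slabs. A potential that combines the longest side with a small power of the volume pays for recursing into both.

\paragraph{Stars.}
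Without star obstructions the order plays no role. We maintain $\Oh(n)$ candidate assignments to a set $J$ of variables. Either one of boundedly many candidates extends to a solution, or each candidate leaves boundedly many options for some further variable. In the latter case we add that variable to~$J$.

\section{Biorders, ladders, and arrangements}\label{sec:biorders}

\subsection{Basic definitions and observations}

The \emph{type} of a sequence $(p_1,\dots,p_h)$ of elements of $[T]^d$ records, in each of the $d$ components, the outcome of all comparisons between its entries. We use the product Ramsey theorem~\cite[Section~5.1]{GRS} in the following form, obtained by applying the usual statement once for each type.

\begin{theorem}\label{thm:ramsey}
For all $d,h,c,t$ one can compute $T$ with the following property. For every coloring of $([T]^d)^h$ with $c$ colors there are $t$-element sets $A_1,\dots,A_d\subseteq[T]$ such that the color of a sequence in $(A_1\times\dots\times A_d)^h$ depends only on its type.
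\end{theorem}

A \emph{biorder} is a finite set $P$ with two linear orders $<_1$ and $<_2$. We write $p\prec q$ if $p<_1q$ and $p<_2q$. A biorder is a \emph{chain} if its two orders coincide. A \emph{copy} of $P$ in another biorder is a subset isomorphic to $P$. Let $\Grid_t$ be $[t]^2$ with the row order as $<_1$ and the column order as $<_2$. The next lemma is a form of the Ramsey property of permutations~\cite{BF}.

\begin{lemma}\label{lem:ramsey}
For every biorder $P$ and integer $c$ one can compute a biorder $P^{(c)}$, which is a chain if $P$ is, such that the following hold.
\begin{enumerate}[(a)]
\item Every $c$-coloring of the elements of $P^{(c)}$ is constant on some copy of $P$.
\item Every $c$-coloring of the pairs $p\prec q$ of $P^{(c)}$ is constant on the pairs $p\prec q$ of some copy of $P$.
\item For any $c$ injective functions $P^{(c)}\to\mathbb Z$ there is a copy of $P$ on which each of them is monotone along $<_1$ or along $<_2$.
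\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Grid_T$ for a large $T$. In (c), color a pair $(p,q)$ by the signs of $g(q)-g(p)$ for the given functions $g$. In all three cases, Theorem~\ref{thm:ramsey} gives a set $A_1\times A_2$ with $|A_1|=|A_2|=|P|$ on which colors depend only on types. This set contains a copy of $P$ that uses each row and each column once. In this copy all elements have the same type, and so do all pairs $p\prec q$. This proves (a) and (b).

The pairs with $p<_1q$ and $q<_2p$ also share a type. So for $p<_1q$ the sign of $g(q)-g(p)$ depends only on whether $p<_2q$. If the two signs agree, then $g$ is monotone along $<_1$. Otherwise it is monotone along $<_2$. This proves (c). If $P$ is a chain, use the chain $[T]$ and $d=1$ instead.
\end{proof}

A \emph{box} over a set $U$ of variables is a product $B=\prod_{v\in U}B_v$ of nonempty segments of integers, called its \emph{sides}. We regard a single point as a box.

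\begin{definition}
A \emph{$P$-arrangement} consists of boxes $(B^p)_{p\in P}$ over $U$ and a partition of $U$ into nonempty sets $I$ and $J$. For each $v\in U$ the sides $B^p_v$ must be pairwise disjoint. Their positions must be monotone along $<_1$ if $v\in I$, and along $<_2$ if $v\in J$.

A \emph{$P$-ladder} in a relation $R$ consists of a split $(I,J)$ and tuples $(a^p)_{p\in P}$ of $R$. Coordinates in $I$ must be strictly monotone along $<_1$, and coordinates in $J$ along $<_2$. Moreover, $\mix{a^p}{a^q}\notin R$ whenever $p\prec q$.

An arrangement or ladder is \emph{opposed} if $P$ is a chain, all coordinates in $I$ increase along it, and all coordinates in $J$ decrease.
\end{definition}

\begin{observation}\label{obs:ladder}
A $\Grid_t$-ladder is a grid obstruction of size $t$. An opposed ladder with $t$ tuples is a min obstruction of size $t$.
\end{observation}

Indeed, $i<i'$ and $j<j'$ imply $(i,j)\prec(i',j')$. In an opposed ladder, $\mix{a^p}{a^q}$ is the minimum of $a^p$ and $a^q$ whenever $p\prec q$.

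\subsection{Covering sets without arrangements}

A set of points in the plane \emph{contains} a biorder $P$ if it has points $(x^p,y^p)_{p\in P}$ with $x^p$ strictly increasing along $<_1$ and $y^p$ strictly increasing along $<_2$.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
For every biorder $P$ one can compute an integer $c_P$ such that, for all $h$, every subset of $[h]^2$ that does not contain $P$ has at most $c_Ph$ points.
\end{theorem}

Cut $[NL]$ into $N$ segments of length $L$. This cuts $[NL]^k$ into $N^k$ \emph{cells}, which we index by $[N]^k$. A \emph{hyperplane} is a subset of $[NL]^k$ obtained by fixing one coordinate. In the next lemma it is essential that $c$ depends on neither $N$ nor $L$.

\begin{lemma}\label{lem:cover}
For every biorder $\Omega$ and every $k\ge1$ one can compute $c$ such that, for all $N$ and $L$, every $A\subseteq[NL]^k$ satisfies one of the following.
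\begin{enumerate}[(i)]
\item Some points of $A$ form an $\Omega$-arrangement, which is opposed if $\Omega$ is a chain.
\item $A$ is covered by at most $cN$ cells and at most $cN^k$ hyperplanes.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) fails. Let $\Omega'=\Omega^{(k)}$ and $g=k|\Omega'|$. Call points \emph{apart} if they differ in every coordinate. A cell is \emph{rich} if it contains $g$ pairwise apart points of $A$. In a cell that is not rich, take a maximal set of pairwise apart points of $A$. The at most $kg$ hyperplanes through these points cover the part of $A$ in that cell. It remains to bound the number of rich cells.

\begin{claim}\label{cl:avoid}
Let $u\ne v$ be coordinates. There are no rich cells $(Z^p)_{p\in\Omega'}$ whose $u$-indices strictly increase along $<_1$ and whose $v$-indices strictly decrease along $<_2$.
\end{claim}
\begin{proof}
Suppose there are. Choose a point of $A$ in each $Z^p$ so that the chosen points are pairwise apart. This can be done greedily, since each earlier choice rules out at most $k$ of the $g$ candidates in a cell. By Lemma~\ref{lem:ramsey}(c), on some copy of $\Omega$ every coordinate is monotone along one of the two orders. Assign each coordinate to $I$ or $J$ accordingly, with $u\in I$ and $v\in J$. If $\Omega$ is a chain, let $I$ consist of the increasing coordinates and $J$ of the decreasing ones. In either case (i) holds, a contradiction.
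\end{proof}

Define a graph on $[k]\times[N]$. For $u\ne v$, join $(u,a)$ to $(v,b)$ if some rich cell has $u$-index $a$ and $v$-index $b$. By Claim~\ref{cl:avoid} and Theorem~\ref{thm:MT}, applied with one axis reversed, any $h$ vertices span at most $\binom k2c_{\Omega'}h$ edges. Hence the graph is $D$-degenerate for $D=k^2c_{\Omega'}$, and it has at most $kN\cdot D^{k-1}$ cliques of size $k$. Distinct rich cells give distinct such cliques. So (ii) holds with $c=\max(kg,kD^{k-1})$.
\end{proof}

\section{Algorithms}\label{sec:algo}

In this section we prove Theorem~\ref{thm:algo}. A quantity is \emph{bounded} if it is at most a computable function of $\ell$, $t$, and $\eps$. We assume $m\ge1$.

\subsection{Subproblems}

We view a constraint as a set of assignments to its variables. A \emph{slice} of a constraint is obtained by fixing the values of some of its variables, possibly none or all. It is stored by recording the fixed values. An obstruction in a slice gives an obstruction of the same kind and size in the input relation: reinsert the fixed values as constant coordinates, and duplicate the coordinates of repeated variables.

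A \emph{subproblem} consists of a set $U$ of variables, a box $B$ over $U$ contained in the product of their domains, and one slice of each of the $m$ input constraints. These slices use only variables of $U$, and we call them the constraints of the subproblem. A solution is a point of $B$ that satisfies all of them. Different slices may fix a variable outside $U$ to different values.

Our procedures solve subproblems recursively. As soon as any call finds an obstruction, the whole algorithm stops and reports it. A recursive call is \emph{smaller} if it has fewer variables and its sides are contained in the corresponding sides of $B$. A \emph{scan} goes through the assignments within $B$ that satisfy one constraint, and performs a bounded number of membership tests for each. With sorted lists, a scan takes time $\|\inst\|\log\|\inst\|$ up to a bounded factor. With precomputed tables of arity at most $r$, it takes time $w(B)^r$ up to a bounded factor, where $w(B)$ is the length of the longest side of $B$.

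Suppose that $U$ is partitioned into $I$ and $J$. We write an assignment to the variables of a constraint $C$ as $(x,y)$, where $x$ is the part in $I$ and $y$ is the part in $J$. Either part may be the empty tuple. We write $C(x,y)$ if the assignment satisfies $C$. In this notation, variables that do not occur in $C$ are ignored. Given assignments $z^\beta$ to $J$, indexed by a set $T$, the \emph{conflict set} of $x$ in $C$ is
\[
K_C(x)=\{\beta\in T: C(x,z^\beta)\text{ fails}\}.
\]

\begin{observation}\label{obs:conflict}
Let $\sigma=(\sigma_I,\sigma_J)$ be a point of $B$, and suppose that $(\sigma_I,z^\beta)$ violates some constraint for each $\beta\in T$. Then $\bigcup_CK_C(\sigma_I)=T$.
\end{observation}

\subsection{Discarding a box}

The following lemma is the main step of the algorithm.

\begin{lemma}\label{lem:prune}
For every biorder $P$ and every $m$ one can compute an integer $Q$ and a biorder $\Omega$, which is a chain if $P$ is, with the following property. Given a subproblem with box $B$ and an $\Omega$-arrangement of boxes contained in $B$, one can find
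\begin{enumerate}[(i)]
\item a solution of the subproblem, or
\item a box of the arrangement that contains no solution, or
\item a $P$-ladder in one of the constraints, which is opposed if the arrangement is.
\end{enumerate}
This takes at most $Q$ smaller calls. The number of scans and of other operations is bounded in terms of $P$ and $\ell$.
\end{lemma}
\begin{proof}
Put
\[
\Sigma=P^{(m)},\qquad \Theta=P^{(m2^{|\Sigma|})},\qquad \Omega=\Sigma\times\Theta.
\]
For $i=1,2$, let $(\alpha,\theta)<_i(\beta,\theta')$ if $\alpha<_i\beta$, or if $\alpha=\beta$ and $\theta<_i\theta'$. If $P$ is a chain, then so is $\Omega$. Let the arrangement consist of the boxes $B^{\alpha,\theta}$ and the partition $(I,J)$. We call the boxes with first index $\alpha$ the \emph{group} of $\alpha$.

There is one stage for each $\alpha\in\Sigma$, in \emph{decreasing} order of $<_1$. Stage $\alpha$ either stops with one of the three outcomes, or produces an assignment $z^\alpha$ to $J$ and a tuple $x^\alpha_C$ for every constraint $C$, such that:
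\begin{enumerate}[(S1)]
\item each of $z^\alpha$ and the $x_C^\alpha$ is a restriction of a point of some box in the group of $\alpha$;
\item $C(x_C^\alpha,z^\alpha)$ holds for every $C$;
\item for every $\beta>_1\alpha$ there is a constraint $C$ for which $C(x_C^\alpha,z^\beta)$ fails.
\end{enumerate}

Suppose first that all stages are completed. Color each pair $\alpha\prec\beta$ by a constraint given by (S3). By Lemma~\ref{lem:ramsey}(b), there is a copy of $P$ on which all these pairs have the same color $C$. Consider the tuples $(x_C^\alpha,z^\alpha)$ for $\alpha$ in this copy, restricted to the variables of $C$. They satisfy $C$ by (S2). By (S1), each of their coordinates follows the same order, in the same direction, as the corresponding sides of the arrangement. So they form a $P$-ladder as in (iii).

We now describe stage $\alpha$. Let $T=\{\beta\in\Sigma:\beta>_1\alpha\}$. All conflict sets refer to the assignments $(z^\beta)_{\beta\in T}$, which stay fixed during the stage.

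\paragraph{First step: finding representatives.}
We keep a list $X_C$ for every constraint $C$, initially empty. An assignment $(x,y)$ satisfying $C$ is \emph{represented} if some $x'\in X_C$ has
\[
K_C(x')=K_C(x)\qquad\text{and}\qquad C(x',y).
\]
Go through $\theta\in\Theta$ in \emph{increasing} order of $<_1$. Check whether, for every $C$, all assignments within $B^{\alpha,\theta}$ that satisfy $C$ are represented. If so, call this box \emph{good} and go to the second step. Otherwise choose a constraint $C^\theta$ and an unrepresented assignment $(x^\theta,y^\theta)$ satisfying it within this box. Add $x^\theta$ to $X_{C^\theta}$ and continue.

\begin{claim}
If no good box is found, then we obtain outcome (iii).
\end{claim}
\begin{proof}
Color $\theta$ by the pair $(C^\theta,K_{C^\theta}(x^\theta))$. There are at most $m2^{|\Sigma|}$ colors. By Lemma~\ref{lem:ramsey}(a), some copy of $P$ has a single color $(C,K)$. Let $\theta\prec\theta'$ lie in this copy. When $\theta'$ was processed, $x^\theta$ was already in $X_C$ and had the same conflict set as $x^{\theta'}$. Since $(x^{\theta'},y^{\theta'})$ was not represented, $C(x^\theta,y^{\theta'})$ fails. As $(x^\theta,y^\theta)$ lies within $B^{\alpha,\theta}$, these tuples form the required ladder.
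\end{proof}

From now on, let $B^*$ be the good box. Every list $X_C$ has at most $|\Theta|$ members, and all of them come from the group of $\alpha$.

\paragraph{Second step: trying the old assignments.}
For each $\beta\in T$, solve the subproblem on $I$ with the $I$-sides of $B^*$ and the slices $C(\cdot,z^\beta)$. A solution of it, together with $z^\beta$, gives outcome (i). Assume that none of these subproblems has a solution.

\paragraph{Third step: finding a new assignment.}
Consider every choice of tuples $x_C\in X_C$, one for each constraint, such that $\bigcup_CK_C(x_C)=T$. For each choice, solve the subproblem on $J$ with the $J$-sides of $B^*$ and the slices $C(x_C,\cdot)$. If some call returns a solution $z$, put $z^\alpha=z$ and $x_C^\alpha=x_C$. Then (S1)--(S3) hold, and the stage is complete. Otherwise we stop with outcome (ii), which is justified by the next claim.

\begin{claim}
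If no call in the third step returns a solution, then $B^*$ contains no solution.
\end{claim}
\begin{proof}
Suppose that $\sigma\in B^*$ is a solution. By the second step and Observation~\ref{obs:conflict}, we have $\bigcup_CK_C(\sigma_I)=T$. Since $B^*$ is good, for each $C$ there is $x_C\in X_C$ with $K_C(x_C)=K_C(\sigma_I)$ and $C(x_C,\sigma_J)$. The third step considers this choice, and $\sigma_J$ solves the resulting subproblem. This is a contradiction.
\end{proof}

All calls are smaller, because $I$ and $J$ are nonempty. There are at most $Q=|\Sigma|(|\Sigma|+|\Theta|^m)$ of them. The first step uses at most $m|\Theta|$ scans per stage, and monochromatic copies are found by exhaustive search.
\end{proof}

\subsection{The algorithm for min, max, and grid obstructions}\label{ss:recursion}

Reversing all domains exchanges min and max obstructions, so we treat only min and grid obstructions. Let $P$ be the chain of size $t$ in the first case and $\Grid_t$ in the second. Take $\Omega$ and $Q$ from Lemma~\ref{lem:prune}. Let $c$ satisfy Lemma~\ref{lem:cover} for $\Omega$ in all dimensions up to $k$. Put $\delta=\eps/k$, and choose first $N\ge3$ and then $L\ge3$ so that
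\begin{equation}\label{eq:NL}
2c\,(2/N)^\delta\le\tfrac14\qquad\text{and}\qquad cN^k(2/L)^\delta\le\tfrac14.
\end{equation}
All these numbers are bounded. Consider a subproblem with $j$ variables and box $B$.

\paragraph{Preprocessing.}
If $j=0$, evaluate the constraints. If some side of $B$ has fewer than $NL$ values, try each of them with a smaller call. In both cases the subproblem is solved.

Otherwise, cut each side $B_v$ into $NL$ nonempty segments of length at most $2|B_v|/(NL)$. Identify the resulting small boxes with the points of $[NL]^j$.

\paragraph{Discarding step.}
Start with $A=[NL]^j$. As long as $A$ satisfies Lemma~\ref{lem:cover}(i), apply Lemma~\ref{lem:prune} to the corresponding arrangement of small boxes. If it finds a solution, return it. If it finds a ladder, report the obstruction given by Observation~\ref{obs:ladder}. Otherwise delete from $A$ the box that contains no solution. There are at most $(NL)^k$ rounds, and at all times every solution lies in a box of $A$.

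\paragraph{Branching step.}
Now $A$ is covered by at most $cN$ cells and $cN^k$ hyperplanes. Each of them corresponds to a box contained in $B$. Recurse into all these boxes, keeping the variables and constraints. The subproblem has a solution if and only if one of these calls finds one. The arrangements and the cover are found by exhaustive search, which takes bounded time.

\paragraph{Running time.}
Let $\vol(B)=\prod_v|B_v|$ and define
\[
\Phi(B)=w(B)\cdot\vol(B)^\delta,
\]
with $\Phi(B)=1$ when there are no variables. A smaller call has potential at most $\Phi(B)$. Each call makes at most $Q'=Q(NL)^k+NL$ smaller calls. Let $M=2(Q'+1)$.

\begin{claim}
The sum of $\Phi$ over the recursion tree of a subproblem with $j$ variables and box $B$ is at most $M^j\Phi(B)$.
\end{claim}
\begin{proof}
We use induction on $j$ and then on $\vol(B)$. The case $j=0$ is clear. In a cell, every side shrinks to at most $2/N$ times its length, so the potential is at most $(2/N)^{1+\delta}\Phi(B)$. In a hyperplane, one side shrinks to at most $2/L$ times its length, so the potential is at most $(2/L)^\delta\Phi(B)$. By~\eqref{eq:NL}, the boxes of the branching step have total potential at most $\Phi(B)/2$. Hence the sum is at most
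\[
\bigl(1+Q'M^{j-1}+\tfrac12M^j\bigr)\Phi(B)\le M^j\Phi(B).\qedhere
\]
\end{proof}

At the root, $\Phi(B)\le n^{1+\eps}$. So the number of calls is at most $M^kn^{1+\eps}$, and the sum of $w(B)^r$ over all calls is at most $M^kn^{r+\eps}$. Each call performs a bounded number of scans. After rescaling $\eps$ to absorb the logarithm, we obtain both bounds of Theorem~\ref{thm:algo}.

\subsection{The algorithm for star obstructions}

Let $g=kt^2$. Let $s$ be such that every coloring of the pairs of $[s]$ with $m2^k$ colors has a monochromatic set of size $t$.

Fix a subproblem on a set $U\neq\emptyset$. We describe a procedure $\mathsf{Grow}(J,Z)$, where $\emptyset\ne J\subseteq U$ and $Z$ is a list of assignments to $J$ within $B$. Unless it finds an obstruction, it returns a solution of the subproblem or correctly reports that no solution $\sigma$ has $\sigma_J\in Z$. The subproblem is solved by $\mathsf{Grow}(\{v\},B_v)$ for any $v\in U$. If $J=U$, the procedure tests every member of $Z$. Otherwise let $I=U\setminus J$.

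\paragraph{First step: collecting candidates.}
We build a sequence $z^1,z^2,\dots$ of members of $Z$. Suppose that $z^1,\dots,z^h$ have been chosen, and take conflict sets with respect to them, so that $T=[h]$. For a constraint $C$, a set $K\subseteq[h]$, and $z\in Z$, let
\[
X(C,K,z)=\{x\text{ within }B: C(x,z)\text{ and }K_C(x)=K\}.
\]
Greedily select members of this set that pairwise differ in every coordinate. Call the set \emph{wide} if $g$ members get selected. The empty tuple may be selected repeatedly, so the set consisting of the empty tuple is wide.

If the set is not wide, then each of its members agrees with a selected one in some coordinate. This gives at most $kg$ pairs $(v,a)$ with $v\in I$, called \emph{pins}, such that every member satisfies $x_v=a$ for some pin.

Call $z$ \emph{new} if there are sets $K_C$, one for each constraint, such that $\bigcup_CK_C=[h]$ and every $X(C,K_C,z)$ is wide. As long as a new $z$ exists and $h<s$, append it to the sequence.

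\begin{claim}
If the sequence reaches length $s$, then we obtain a star obstruction of size $t$.
\end{claim}
\begin{proof}
Let $K_C^\alpha$ be the sets that showed $z^\alpha$ to be new. Color each pair $\beta<\alpha$ by a constraint $C$ with $\beta\in K_C^\alpha$, together with the set of variables on which $z^\alpha$ and $z^\beta$ agree. Take a monochromatic set $\alpha_1>\dots>\alpha_t$, and let $C$ be its constraint. Each variable of $J$ is constant or injective on $z^{\alpha_1},\dots,z^{\alpha_t}$.

For each $i$, choose $x^{i1},\dots,x^{it}$ from the wide set $X(C,K_C^{\alpha_i},z^{\alpha_i})$, so that all $t^2$ chosen tuples pairwise differ in every coordinate. This is possible because each earlier choice rules out at most $k$ of the $g$ selected members. Then $C(x^{ij},z^{\alpha_i})$ holds. For $i<i'$ we have $\alpha_{i'}\in K_C^{\alpha_i}$, so $C(x^{ij},z^{\alpha_{i'}})$ fails. Thus the tuples $(x^{ij},z^{\alpha_i})$ form a star obstruction in $C$.
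\end{proof}

So assume that the sequence stops at length $h<s$, and that no member of $Z$ is new.

\paragraph{Second step: trying the candidates.}
For each $\beta\in[h]$, solve the subproblem on $I$ with the $I$-sides of $B$ and the slices $C(\cdot,z^\beta)$. If one of them has a solution, return it together with $z^\beta$.

\paragraph{Third step: adding a variable.}
For $v\in I$, let $Z_v$ consist of all extensions of some $z\in Z$ by $v\mapsto a$, where $(v,a)$ is a pin of a set $X(C,K,z)$ that is not wide. Call $\mathsf{Grow}(J\cup\{v\},Z_v)$ for every $v\in I$.

To see that this is correct, let $\sigma$ be a solution with $\sigma_J=z\in Z$. By the second step and Observation~\ref{obs:conflict}, the sets $K_C(\sigma_I)$ cover $[h]$. As $z$ is not new, some set $X(C,K_C(\sigma_I),z)$ is not wide. It contains the restriction of $\sigma_I$ to the variables of $C$. So $\sigma$ agrees with one of its pins $(v,a)$, and $\sigma_{J\cup\{v\}}\in Z_v$.

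\paragraph{Running time.}
Every recursive call either decreases $|U|$, or keeps $U$ and increases $|J|$. The number of children of a call is at most $s+k$, so the recursion tree has bounded size. Since $|Z_v|\le m2^skg\,|Z|$, all lists have length $n$ up to a bounded factor. A bounded number of scans for each $z\in Z$ therefore gives total time $n\|\inst\|\log\|\inst\|$ up to a bounded factor.

With tables, consider first a constraint that has a variable in $J$. For each $z$ there are at most $n^{r-1}$ tuples $x$ to inspect. For any other constraint, the sets $X(C,K,z)$ do not depend on $z$ and are computed once for each $h$. This gives time $n^r$ up to a bounded factor, and completes the proof of Theorem~\ref{thm:algo}.

\section{From Clique to $\CSP(\Gamma)$}\label{sec:hard}

Throughout Sections~\ref{ss:canon} and~\ref{ss:gadgets}, $\Gamma$ is a hereditary language in which none of the four kinds is bounded. So for each kind there is an arity $r$ such that the $r$-ary relations of $\Gamma$ contain obstructions of that kind of every size.

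\subsection{Canonical obstructions}\label{ss:canon}

A reduction has to write down relations of $\Gamma$, although we made no computability assumption on $\Gamma$. The next lemma resolves this. An obstruction is \emph{tight} if every value of every side occurs in one of its tuples.

\begin{lemma}\label{lem:canon}
For each kind there is an algorithm that, given $t\geq 2$, outputs in time $t^{\Oh(1)}$ a relation of $\Gamma$ of a fixed arity, together with a tight obstruction of that kind and of size $t$ in it. For min and max obstructions, every coordinate is constant or strictly monotone in the index.
\end{lemma}
\begin{proof}
The tuples of an obstruction of size $T$ are indexed by $[T]^d$, where $d=1$ for min and max obstructions and $d=2$ otherwise. Keeping only the indices in $A_1\times\dots\times A_d$, for sets $A_i$ of size $t$, leaves an obstruction of size~$t$.

Take an $r$-ary $R\in\Gamma$ with a large obstruction $(a^p)$. Color each sequence of indices $(p,q,p_1,\dots,p_r)$ by
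\begin{itemize}
\item the signs of $a^p_v-a^q_v$ for all $v\in[r]$, and
\item whether $(a^{p_1}_1,\dots,a^{p_r}_r)\in R$.
\end{itemize}
By Theorem~\ref{thm:ramsey}, for every $t\geq r+2$ we obtain an obstruction of size $t$ on which the color is a function of the type. Call this function, together with the split if there is one, the \emph{rule} of the obstruction. There are finitely many rules. So one rule is obeyed by obstructions of infinitely many sizes, and hence by obstructions of all sizes. We build this rule into the algorithm.

Given $t$, consider an obstruction of size $t$ that obeys the rule, and restrict its relation to the values that occur in it. The result belongs to $\Gamma$, and the obstruction becomes tight. The signs determine the renumbered values $a^p_v$. The membership bits then determine the entire restricted relation. Both can be computed from the rule in time $t^{\Oh(r)}$. For $d=1$, all pairs $p<q$ have the same signs, which gives the last statement.
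\end{proof}

\subsection{Gadgets}\label{ss:gadgets}

A \emph{gadget} is an instance of $\CSP(\Gamma)$ with two distinguished variables. It \emph{accepts} a pair of values if the pair extends to a solution, and \emph{rejects} it otherwise. It \emph{defines} the set of accepted pairs. All gadgets below are computed in polynomial time, and their parameter is at most a constant that depends only on $\Gamma$.

A constant coordinate of a tight obstruction has side $[1]$. We always fill such coordinates with a dummy variable with domain $[1]$, and do not mention them again. Let $n\ge2$, and let $\rho(x)=n+1-x$ be the reversal of $[n]$.

\begin{lemma}\label{lem:rev}
There is a gadget that defines $y=\rho(x)$.
\end{lemma}
\begin{proof}
Take the relation given by Lemma~\ref{lem:canon} for a min obstruction of size $n$. Each coordinate of $a^p$ equals $p$ or $\rho(p)$. Put $x$ into the increasing coordinates and $y$ into the decreasing ones. For $x=p$ and $y=\rho(q)$, the resulting tuple is $a^p$ if $p=q$, and it is the minimum of $a^p$ and $a^q$ if $p<q$. So this constraint accepts when $p=q$ and rejects when $p<q$. The same construction for a max obstruction accepts when $p=q$ and rejects when $p>q$. Use both constraints.
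\end{proof}

\begin{lemma}\label{lem:perm}
For every permutation $\pi$ of $[n]$ there is a gadget that defines $y=\pi(x)$.
\end{lemma}
\begin{proof}
Take a grid obstruction of size $n$ from Lemma~\ref{lem:canon}. Keep the tuples $b^p=a^{p,\pi(p)}$ for $p\in[n]$, and restrict the relation to their values. Now each coordinate of $b^p$ in $I$ equals $p$ or $\rho(p)$, and each coordinate in $J$ equals $\pi(p)$ or $\rho(\pi(p))$. Fill these coordinates with $x$, $\rho(x)$, $y$, and $\rho(y)$, respectively, using Lemma~\ref{lem:rev}. For $x=p$ and $y=\pi(q)$, the resulting tuple is $\mix{b^p}{b^q}$. We obtain a gadget $H_\pi(x,y)$ that accepts when $p=q$, and rejects when $p<q$ and $\pi(p)<\pi(q)$.

For all $e,e'\in\{0,1\}$, impose $H_{\rho^{e'}\pi\rho^e}\bigl(\rho^e(x),\rho^{e'}(y)\bigr)$. This gadget accepts $(p,\pi(p))$. It rejects $(p,\pi(q))$ when $\rho^e(p)<\rho^e(q)$ and $\rho^{e'}(\pi(p))<\rho^{e'}(\pi(q))$. If $p\ne q$, one of the four choices of $e,e'$ satisfies both inequalities.
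\end{proof}

\begin{lemma}\label{lem:func}
For every surjection $g\colon[h]\to[n]$ there is a gadget that defines $y=g(x)$.
\end{lemma}
\begin{proof}
Take a star obstruction of size $h$ from Lemma~\ref{lem:canon}. Keep the tuples $b^p=a^{g(p),p}$ for $p\in[h]$, and restrict the relation to their values. For $v\in I$ we now have $b^p_v=\pi_v(p)$, where $\pi_v$ is a permutation of $[h]$. For $v\in J$ we have $b^p_v=\pi_v(g(p))$, where $\pi_v$ is a permutation of $[n]$. Using Lemma~\ref{lem:perm}, fill coordinate $v$ with $\pi_v(x)$ if $v\in I$, and with $\pi_v(y)$ if $v\in J$.

For $x=p$ and $y=g(q)$, the resulting tuple is $\mix{b^p}{b^q}$. So the gadget accepts when $g(x)=y$ and rejects when $g(x)<y$. The same gadget for $\rho\circ g$, applied to $x$ and $\rho(y)$, accepts when $g(x)=y$ and rejects when $g(x)>y$. Use both.
\end{proof}

\subsection{Wrap up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
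Suppose that some kind is bounded in $\Gamma$. Run the algorithm of Theorem~\ref{thm:algo} for this kind with $\eps=1$ and $t=2,3,\dots$, until it solves the instance. All arities are at most $\ell$, so this happens for a value of $t$ that is bounded in terms of $\ell$ and $\Gamma$.

Suppose now that no kind is bounded. We reduce from \textsc{Clique}, which is W[1]-hard~\cite{Cygan}. We are given a simple graph on $[n]$ and an integer $s\ge2$, and we may assume that there are no isolated vertices. Replace each edge by two opposite arcs, and number the arcs by $[h]$. The maps $\mathrm{tail},\mathrm{head}\colon[h]\to[n]$ are surjective. Introduce variables $y_1,\dots,y_s$ with domain $[n]$, and variables $x_{ij}$ with domain $[h]$ for $1\le i<j\le s$. By Lemma~\ref{lem:func}, we can impose $y_i=\mathrm{tail}(x_{ij})$ and $y_j=\mathrm{head}(x_{ij})$. The instance is satisfiable if and only if the graph has a clique of size $s$. It is built in polynomial time, and its parameter is $\Oh(s^2)$.
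\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vars}]
Let all arities in $\Gamma$ be at most $r$. Intersect all constraints that are applied to the same sequence of variables. This gives an equivalent instance of $\CSP(\Gamma^\cap)$ with at most $rk^r$ constraints. Since $\Gamma^\cap$ is hereditary, the first statement follows from Theorem~\ref{thm:main}.

For the second statement, we run the reduction above for $\Gamma^\cap$. We must write each relation that it uses as an intersection of polynomially many relations of $\Gamma$. To this end, modify the proof of Lemma~\ref{lem:canon} as follows. The relation $R$ is now the intersection of a family of relations of $\Gamma$. For each pair $(p,q)$ of indices for which Definition~\ref{def:obs} requires a tuple to be missing from $R$, choose a member $R_{pq}$ of the family that misses it. For the other pairs, choose any member. In the color of $(p,q,p_1,\dots,p_r)$, record membership in $R_{pq}$ instead of $R$.

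The rule now determines, for an obstruction of size $t$, the restrictions of all the at most $t^4$ relations $R_{pq}$. They belong to $\Gamma$, and their intersection contains the obstruction. Use this intersection in the gadgets. Further restrictions commute with intersection, so every constraint of the reduction becomes polynomially many constraints from $\Gamma$ on the same variables.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Forest CSP, unordered domains, and twin-width}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
(a) The reversal of $[t]$ is a segment reversion, and its tuples form both a min and a max obstruction. The downwards-closed relation $\{(x,y)\in[t^2]\times[t]: x+ty\le t^2+t\}$ contains the star obstruction $a^{ij}=(t(t-i)+j,\,i)$. So only grid obstructions can be bounded, and Theorem~\ref{thm:main} applies.

(b) It suffices to turn a large star obstruction into each of the other kinds by reordering the sides. Keep the tuples $a^{p,1}$. Making the nonconstant coordinates in $I$ increase with $p$, and those in $J$ decrease, gives a min obstruction. The opposite choice gives a max obstruction. Finally, identify $p\in[t^2]$ with the $p$-th element of $[t]^2$ in the row order. Making the nonconstant coordinates in $I$ increase along the row order, and those in $J$ along the column order, gives a grid obstruction of size $t$.
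\end{proof}

\paragraph{Bounded twin-width.}
The \emph{grid rank} of a matrix is the largest $t$ for which its rows and its columns can each be cut into $t$ segments so that all $t^2$ zones have rank at least $t$. A class of ordered $0$--$1$ matrices has bounded twin-width if and only if it has bounded grid rank~\cite{tww4}.

Suppose that a binary relation contains a grid obstruction of size $t^2\geq 4$. Both coordinates are nonconstant and lie in different parts of the split, as otherwise $\mix ab$ would be $a$ or $b$. Group the indices $i$ into $t$ blocks of $t$ consecutive values, and do the same for $j$. This cuts the matrix into $t^2$ zones. The $t$ tuples on the diagonal of a pair of blocks give a triangular submatrix of their zone, with ones on its diagonal. So the grid rank is at least $t$. Hence bounded twin-width implies bounded grid obstructions. This covers \textsc{Forest CSP} and the CSPs of~\cite{Hatzel}.

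\paragraph{Beyond twin-width.}
Suppose that no relation $R_i$ in~\eqref{eq:guard} contains a grid obstruction of size $t\ge2$. We show that the implication contains none of size $t+2$. In such an obstruction $(x^p,y^p)$, the missing tuples force $g(x^p)=h(y^q)$ whenever $p$ and $q$ are comparable strictly in both indices in the direction given by the split. Comparing with the two corners $(1,1)$ and $(t+2,t+2)$ shows that $g(x^p)$ and $h(y^p)$ take one common value $i$ on the inner $t\times t$ subgrid. That subgrid is then an obstruction in $R_i$, a contradiction.

Taking all $R_i$ empty yields the relations $y\ne\pi(x)$ for arbitrary permutations $\pi$, which have unbounded twin-width~\cite{tww4}.

\paragraph{All four kinds are needed.}
For each kind there is a hereditary language in which only that kind is bounded.
\begin{itemize}
\item The relations $x\le g(y)$, for arbitrary integer functions $g$, are closed under minimum. They include the downwards-closed relations, which contain large max and star obstructions. They also contain large grid obstructions: let $x^p$ decrease along the row order, let $y^p$ increase along the column order, and put $g(y^p)=x^p$.
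\item Symmetrically, for the relations $x\ge g(y)$ only max obstructions are bounded.
\item For the restrictions of the relations of \textsc{Forest CSP}, only grid obstructions are bounded.
\item Partial bijections contain no star obstruction of size two, since no value has two partners. Permutations contain the other three kinds in every size.
\end{itemize}

\subsection{The connector}

Let $R$ be a relation over $\{0,\dots,d-1\}$. Spelled out, preservation by the connector of~\cite{JLVW} means the following. Take five tuples of $R$ whose values in each coordinate have one of the two forms
\[
(a,a,b,c,c)\qquad\text{or}\qquad(a,c,b,a,c),\qquad\text{where }a\le b\le c\text{ or }a\ge b\ge c.
\]
Form the tuple that has $a$ in the coordinates of the first form and $b$ in those of the second. Then this tuple belongs to $R$.

\begin{proof}[Proof of Corollary~\ref{cor:connector}]
Let $\Gamma$ consist of all relations $\{x:(\mu_1(x_1),\dots,\mu_r(x_r))\in R\}$, where $R\in\Gamma_0$ and the $\mu_i$ are nondecreasing maps into $\{0,\dots,d-1\}$. This language is hereditary and has bounded arity, so its relations can be listed in polynomial time from the maps. By Theorem~\ref{thm:vars}, it suffices to bound grid obstructions in $\Gamma^\cap$.

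Let $s=r(d-1)+1$, and suppose that an $r$-ary relation of $\Gamma^\cap$ contains a grid obstruction of size $2s+2$. Put $p=(s+1,s+1)$ and $q=(s+2,s+2)$. Some relation of $\Gamma$ contains all the tuples $a^{ij}$ but not $\mix{a^p}{a^q}$. Let it be given by $R$ and $\mu_1,\dots,\mu_r$. Apply the maps, and write the image of $a^{ij}$ as $(u^{ij},w^{ij})\in R$, according to the split. Then $(u^p,w^q)\notin R$.

Each coordinate of $u$ is weakly monotone along the row order, so it changes at most $d-1$ times. Hence $u$ is constant on one of the first $s$ rows and on one of the last $s$ rows. Call its values there $u_-$ and $u_+$. Define $w_-$ and $w_+$ from the columns in the same way. All four tuples $(u_\pm,w_\pm)$ belong to $R$. Applying the connector to
\[
(u_-,w_-),\ (u_+,w_-),\ (u^p,w^p),\ (u_-,w_+),\ (u_+,w_+)
\]
gives $(u^p,w_-)\in R$. Exchanging $w_-$ and $w_+$ gives $(u^p,w_+)\in R$. Applying it once more, to
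\[
(u^p,w_-),\ (u^p,w_+),\ (u^q,w^q),\ (u_+,w_-),\ (u_+,w_+),
\]
gives $(u^p,w^q)\in R$. This is a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} gives a test that an algorithm designer can apply to one constraint at a time. If all constraints exclude a large obstruction of the same kind, they can be combined freely. Several questions remain.

The function $f$ in Theorem~\ref{thm:algo} comes from nested applications of Ramsey's theorem and is very large. In particular, we do not improve the running time for \textsc{Forest CSP} or \textsc{Optimal Discretization}. For which hereditary languages is a dependence of $2^{\ell^{\Oh(1)}}$ possible?

We have classified only the existence of a solution. It would be interesting to classify counting, and optimization with weights on the values. Our algorithms do not count, and the tractable classes need not be the same.

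Finally, the constraints in our model are drawn from $\Gamma$ independently of each other. A finer question concerns conjunctive queries on a hereditary class of ordered structures, where all relations must occur together in one structure. Theorem~\ref{thm:algo} still applies there, but our reduction does not.

\end{document}
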